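\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{\bf Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\title[Products of linear forms]{The maximal regularity of ideals generated by products of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13P10, 14N20}
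\keywords{Regularity; products of linear forms; approximation system; ideal membership.}

\begin{document}

\begin{abstract}
The approximation method of Derksen and Sidman \cite{DS2} bounds the regularity of an ideal generated by products of linear forms by the total number of factors. We determine, within a factor of $10$, the largest regularity of such an ideal in terms of the number $n$ of variables and the degree $d$ alone. It is exponential when $n=d$, and we find its exact asymptotics when either $n$ or $d$ is fixed. We also obtain the optimal degree bound, up to the same factor, for membership in these ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\dots,x_n]$ be a standard graded polynomial ring over an infinite field $k$. A basic problem, discussed at length by Bayer and Mumford \cite{BM}, is to find how large the Castelnuovo--Mumford regularity of an ideal $I\subset S$ generated in degrees at most $d$ can be. For arbitrary ideals one has $\reg I\le (2d)^{2^{n-2}}$, see \cite{BM,CS}. Doubly exponential growth does occur, even when each generator is a difference of two monomials \cite{MM,BS}. For monomial ideals, on the other hand, the Taylor resolution gives the sharp bound $n(d-1)+1$.

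Between these extremes lie the ideals generated by products of linear forms. They are the ideals obtained from monomial ideals by substituting arbitrary linear forms for the variables, and they arise throughout the theory of subspace arrangements \cite{BPS}. Several families of them are known to have small regularity. Conca and Herzog \cite{CH} proved that products of ideals of linear forms have linear resolutions. Burity, Toh\v{a}neanu and Xie \cite{BTX} proved the same for the ideal of all $d$-fold products from a given list of linear forms, and Hong and Huang \cite{HH} recently treated sums of $d$-fold products of linear ideals. For the whole class, the best estimate we know comes from the work of Derksen and Sidman on ideals built from linear ideals; see Remark \ref{rem_DS}.

\begin{thm}[Derksen--Sidman, \cite{DS2}]
\label{thm_DS_intro}
If a non-zero proper ideal $I$ is generated by $s$ products of at most $d$ linear forms, then $\reg I\le sd$.
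\end{thm}

To get a bound in the sense of Bayer and Mumford, the number of generators has to be eliminated.

\begin{defn}
Let $R(n,d)$ be the largest regularity of a non-zero proper ideal of $S$ generated by products of at most $d$ linear forms.
\end{defn}

Monomial ideals and Theorem \ref{thm_DS_intro} give
\[
n(d-1)+1\le R(n,d)\le d\binom{n+d-1}{d}.
\]
We know of no earlier improvement of the order of growth on either side. For $n=d$ the left side is quadratic and the right side is exponential, so the Bayer--Mumford problem for this class is the following.

\begin{quest}
\label{quest_main}
What is the order of growth of $R(n,d)$? Is it bounded by a polynomial in $n$ and $d$?
\end{quest}

We answer both parts. For $c\ge 0$ let $D(c,a)$ be the number of monomials of degree $a$ in $c$ variables, so that $D(c,a)=\binom{a+c-1}{a}$ for $c\geq 1$, and put
\[
\tau(c,d)=\max_{0\le a\le d-1}\ (d-a)\,D(c,a).
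\]

\begin{thm}[Theorem \ref{thm_main}]
\label{thm_main_intro}
For all $n\ge 2$ and $d\ge 1$,
\[
\tau(n-2,d)+d-1\le R(n,d)\le 10\,\tau(n-2,d).
\]
Moreover $R(n,d)/\tau(n-2,d)$ tends to $1$ when $d/n\to 0$ with $d\ge 2$, and when $d/n\to\infty$ with $n\ge 4$.
\end{thm}

In particular $R(n,n)$ has order $4^n/\sqrt n$, so there is no polynomial bound. For fixed $n\ge 4$ the order of $R(n,d)$ is $d^{n-2}$, and for fixed $d\ge 2$ it is $n^{d-1}$. In these two cases Theorem \ref{thm_DS_intro} gives $d^n$ and $n^d$. The leading constants are listed in Corollary \ref{cor_asymptotics}. When $d$ and $n$ are comparable we determine $R(n,d)$ only up to a constant factor, and the constant $10$ is not optimal.

The upper bound combines two estimates for an ideal $I$ generated by products of at most $d$ linear forms:
\begin{enumerate}
\item $\reg I\le \dim_k (S/I)_{d-1}+d-1$, which is efficient when $d$ is small compared to $n$;
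\item $\reg I\le d+\sum_{c=0}^{n-2}(n-1-c)\,\tau(c,d)$, which is efficient when $d$ is large.
\end{enumerate}
We prove the first in Section \ref{sect_approx}, using the approximation systems of Derksen and Sidman and an induction on one value of the Hilbert function. The second is proved in Section \ref{sect_ann}. As in \cite{BM}, we cut by a general hyperplane and are left to control $H^0_\mm(S/I)$. The new point is that this module is annihilated by a regular sequence of degrees $\tau(0,d),\dots,\tau(n-2,d)$. Its members are products of cofactors of local generators of $I$, or linear combinations of multiples of such products, and their degrees are controlled by an inequality of LYM type. The same number $\tau(n-2,d)$ then reappears in an explicit example in Section \ref{sect_max}. All of these arguments apply to submodules of free modules, and we give them in that generality.

Finally we consider the inhomogeneous membership problem. Here Hermann's general degree bound \cite{He} is doubly exponential, and necessarily so \cite{MM}.

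\begin{thm}[Theorem \ref{thm_membership}]
Let each of $f_1,\dots,f_s\in k[x_1,\dots,x_n]$ be a product of at most $d$ polynomials of degree one. Then every $f\in(f_1,\dots,f_s)$ can be written as $\sum a_if_i$ with
\[
\deg (a_if_i)\le \deg f+10\,\tau(n-1,d).
\]
The number $10\,\tau(n-1,d)$ cannot be replaced by any number smaller than $\tau(n-1,d)$.
\end{thm}

Regularity and ideal membership are unaffected by field extension, so our upper bounds hold over finite fields too.

\section{Split modules}
\label{sect_pre}

Let $\mm$ be the graded maximal ideal of $S$. All modules are finitely generated and graded. The {\it regularity} of a module $M$ is
\[
\reg M=\sup\{j-i:\Tor_i^S(M,k)_j\ne 0\}=\sup\{i+j: H^i_\mm(M)_j\ne 0\},
\]
with $\reg 0=-\infty$. If $M$ has finite length, this is the largest degree in which $M$ is non-zero. If $I$ is a non-zero proper ideal, then $\reg I=\reg S/I+1$.

For a subspace $W\subseteq S_1$ we write $k[W]$ for the polynomial subring it generates. Extending a module from $k[W]$ to $S$ does not change its regularity. A module annihilated by a linear form $h$ has the same regularity over $S$ and over $S/(h)$. We also need two standard facts.

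\begin{lem}
\label{lem_basic}
\begin{enumerate}[\quad \rm (i)]
\item If $0\to N\to M\to M'\to 0$ is exact and $N$ has finite length, then $\reg M=\max\{\reg N,\reg M'\}$.
\item Let $n\geq 1$ and $H=H^0_\mm(M)$. For a general linear form $h$ one has $\reg M/H\le \reg M/hM$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) see \cite[Lemma 1.1]{CH}. For (ii), put $\overline M=M/H$. A general $h$ is a non-zerodivisor on $\overline M$. Hence $\reg \overline M=\reg \overline M/h\overline M$, and the sequence
\[
0\to H/hH\to M/hM\to \overline M/h\overline M\to 0
\]
is exact. Now apply (i).
\end{proof}

From now on $d\ge 1$ and $m\ge 1$ are integers, $E$ is a $k$-vector space of dimension $m$, and $F=S\otimes_k E$ is the free module generated by $E$ in degree $0$.

\begin{defn}
An element of $F$ is {\it $d$-split} if it has the form $f\otimes e$, where $e\in E$ and $f$ is a product of at most $d$ linear forms. The empty product is allowed. A submodule of $F$ is {\it $d$-split} if it is generated by $d$-split elements. We set
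\[
R_m(n,d)=1+\sup\{\reg F/U: U\subseteq F \text{ is $d$-split}\}.
\]
\end{defn}

Thus $R_1(n,d)=R(n,d)$. The number $R_m(n,d)$ is non-decreasing in $n$, and $R_m(1,d)=d$ because modules over $k[x_1]$ have projective dimension at most one. The image of a $d$-split submodule modulo a linear form is again $d$-split. The function $\tau(c,d)$ is non-decreasing in $c$, and $\tau(0,d)=\tau(1,d)=d$.

Localizations of split modules are easy to describe; compare the primary decomposition in \cite[Lemma 3.2]{CH}.

\begin{rem}
\label{rem_local}
Let $U$ be generated by the $d$-split elements $f_i\otimes e_i$. Let $\pp$ be a homogeneous prime of $S$, and put $W=\pp\cap S_1$. Write
\[
f_i=g_iv_i,
\]
where $g_i$ collects the linear factors of $f_i$ that lie in $W$ and $v_i$ collects the others. Then $g_i\in k[W]$ and $v_i\notin \pp$. The elements $g_i\otimes e_i$ generate a $d$-split submodule $U'$ of $k[W]\otimes E$ and a submodule $U_W$ of $F$. We have $U\subseteq U_W$, and these two modules have the same localization at $\pp$. If $y_1,\dots,y_t$ is a basis of a complement of $W$ in $S_1$, then
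\[
F/U_W\cong \bigl((k[W]\otimes E)/U'\bigr)\otimes_k k[y_1,\dots,y_t].
\]
\end{rem}

\section{Approximation}
\label{sect_approx}

We use approximation systems of degree one, through the following result.

\begin{thm}[Derksen--Sidman, {\cite[Corollary 3.6]{DS2}}]
\label{thm_DS}
Let $M$ be an $S$-module generated in degrees at most $\alpha$. Suppose that there are degree-preserving surjections $\phi_i:M\to M_i$ and proper homogeneous ideals $Q_i$, for $i=1,\dots,s$, such that
\[
Q_i\Ker\phi_i=0\quad\text{and}\quad \reg M_i\le \alpha-1\quad\text{for all $i$},\qquad Q_1+\dots+Q_s=\mm.
\]
Then $\reg M\le \alpha$.
\end{thm}

It applies to split modules as follows.

\begin{lem}
\label{lem_delete}
Let $U\subseteq F$ be generated by $d$-split elements $f_i\otimes e_i$, and let $\alpha\ge 0$. For each linear factor $\ell$ of $f_i$ put
\[
U_{i,\ell}=U+S\cdot\bigl((f_i/\ell)\otimes e_i\bigr).
\]
If $\reg F/U_{i,\ell}\le \alpha-1$ for all $i$ and $\ell$, then $\reg F/U\le \alpha$.
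\end{lem}

\begin{proof}
Let $W$ be the span of all the factors $\ell$. The modules $U$ and $U_{i,\ell}$ are extended from $k[W]$, so we may assume that $S=k[W]$. If $W=0$ there is nothing to prove. Otherwise the forms $\ell$ generate $\mm$, and the kernel of $F/U\to F/U_{i,\ell}$ is annihilated by $\ell$. Theorem \ref{thm_DS} gives the result.
\end{proof}

\begin{rem}
\label{rem_DS}
Passing from $U$ to $U_{i,\ell}$ removes one factor from one generator. Induction on the total number of factors therefore gives Theorem \ref{thm_DS_intro}. We use a different measure of progress, which does not depend on the number of generators.
\end{rem}

\begin{thm}
\label{thm_hilbert}
If $U\subseteq F$ is $d$-split, then
\[
\reg F/U\le \dim_k(F/U)_{d-1}+d-2.
\]
In particular,
\[
R_m(n,d)\le m\binom{n+d-2}{d-1}+d-1.
\]
\end{thm}

\begin{proof}
We argue by induction on $\lambda=\dim_k(F/U)_{d-1}$. If $\lambda=0$, then $F/U$ vanishes in all degrees at least $d-1$, and the bound holds. Assume that $\lambda\ge 1$.

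Among the $d$-split submodules that contain $U$ and agree with $U$ in all degrees at least $d-1$, choose a maximal one, say $\overline U$. The module $\overline U/U$ is concentrated in degrees at most $d-2$. By Lemma \ref{lem_basic}(i),
\[
\reg F/U\le \max\{d-2,\ \reg F/\overline U\}.
\]
So we may assume that $U=\overline U$.

Choose a minimal generating set of $U$ consisting of $d$-split elements $f_i\otimes e_i$. Let $\ell$ be a linear factor of $f_i$, and put $g=(f_i/\ell)\otimes e_i$. Then $g\notin U$, since otherwise $f_i\otimes e_i\in \mm U$. The module $U_{i,\ell}=U+Sg$ is $d$-split, so by maximality it differs from $U$ in some degree at least $d-1$. Since $\deg g\le d-1$, it already differs from $U$ in degree $d-1$. Hence $\dim_k(F/U_{i,\ell})_{d-1}\le\lambda-1$, and by induction
\[
\reg F/U_{i,\ell}\le \lambda+d-3.
\]
Now apply Lemma \ref{lem_delete} with $\alpha=\lambda+d-2\ge 0$. The last assertion follows from $\lambda\le \dim_k F_{d-1}$.
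\end{proof}

\begin{ex}
For $d=2$ the theorem gives $R(n,2)\le n+1$. The ideal $(x_1^2,\dots,x_n^2)$ attains this value, so $R(n,2)=n+1$.
\end{ex}

For fixed $n$ the bound of Theorem \ref{thm_hilbert} has order $d^{n-1}$. The next section removes one more power of $d$.

\section{Annihilators of local cohomology}
\label{sect_ann}

The aim of this section is the following estimate.

\begin{thm}
\label{thm_recursive}
For all $n\ge 2$,
\[
R_m(n,d)\le R_m(n-1,d)+m\sum_{c=0}^{n-2}\tau(c,d).
\]
Consequently,
\[
R_m(n,d)\le d+m\sum_{c=0}^{n-2}(n-1-c)\,\tau(c,d).
\]
\end{thm}

We start by explaining how $\tau$ enters. The next lemma is the usual LYM argument from Sperner theory \cite{En}, applied to the poset of monomials.

\begin{lem}
\label{lem_LYM}
Let $W$ be a vector space of dimension $c$. Let $U'\subseteq k[W]\otimes E$ be a graded submodule whose minimal generators have degrees $a_1,\dots,a_s$, all at most $d$. Then
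\[
\sum_{i=1}^s(d-a_i)\le m\,\tau(c,d).
\]
\end{lem}

\begin{proof}
If $c=0$, then $s\le m$ and all the $a_i$ are zero, so the claim holds. Let $c\ge 1$. Fix a basis $w_1,\dots,w_c$ of $W$ and a basis of $E$. We call $w^\alpha\otimes\varepsilon$ a monomial when $\varepsilon$ belongs to the chosen basis of $E$.

Let $A$ be a set of monomials of degree $a$, and let $A^+$ be the set of their multiples by the variables. Give the pair $(w^\alpha\otimes\varepsilon,\ w_jw^\alpha\otimes\varepsilon)$ the weight $\alpha_j+1$. The pairs starting at a given element of $A$ have total weight $a+c$. Those ending at a given element $w^\beta\otimes \varepsilon$ of $A^+$ have total weight at most $\sum_j\beta_j=a+1$. Therefore
\[
|A^+|\ge \frac{a+c}{a+1}\,|A|=\frac{D(c,a+1)}{D(c,a)}\,|A|.
\]
Take $A$ to be the set of initial monomials of $U'_a$ for some monomial order. Every element of $A^+$ is an initial monomial of $W U'_a$, and so
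\[
\frac{\dim_k WU'_a}{D(c,a+1)}\ge \frac{\dim_k U'_a}{D(c,a)}.
\]
Let $\mu_a$ be the number of minimal generators of degree $a$. Since $\dim_k U'_{a+1}=\dim_k WU'_a+\mu_{a+1}$, induction on $a$ gives
\[
\sum_{a=0}^d\frac{\mu_a}{D(c,a)}\le \frac{\dim_k U'_d}{D(c,d)}\le m.
\]
Finally, $d-a\le \tau(c,d)/D(c,a)$ for $0\le a\le d$. Multiplying by $\mu_a$ and summing proves the lemma.
\end{proof}

\begin{prop}
\label{prop_ann}
Let $U\subseteq F$ be $d$-split, and put $H=H^0_\mm(F/U)$.
\begin{enumerate}[\quad \rm (i)]
\item Let $\pp$ be a homogeneous prime of height $c\le n-1$. Then there is a form $u\notin\pp$ of degree $m\,\tau(c,d)$ with $uH=0$.
\item If $n\geq 2$, then $\Ann H$ contains an $S$-regular sequence $u_0,\dots,u_{n-2}$ of forms with $\deg u_c=m\,\tau(c,d)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We use the notation of Remark \ref{rem_local}. Since $\dim W\le c\le n-1$, there is a variable $y_1$, and it is a non-zerodivisor on $F/U_W$. Thus $H^0_\mm(F/U_W)=0$, which means that $H\subseteq U_W/U$.

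Choose a set $\Lambda$ of indices such that the elements $g_i\otimes e_i$ with $i\in\Lambda$ minimally generate $U'$, and put
\[
u=\prod_{i\in\Lambda}v_i.
\]
Then $u\notin\pp$. For $i\in\Lambda$ the element $ug_i\otimes e_i$ is a multiple of $f_i\otimes e_i$. Hence $uU_W\subseteq U$, and so $uH=0$. By Lemma \ref{lem_LYM},
\[
\deg u\le \sum_{i\in\Lambda}(d-\deg g_i)\le m\,\tau(\dim W,d)\le m\,\tau(c,d).
\]
Multiplying $u$ by a power of a linear form outside $\pp$ gives the exact degree.

(ii) Suppose that $u_0,\dots,u_{c-1}$ have been chosen, where $0\le c\le n-2$. The minimal primes of the ideal they generate are homogeneous of height $c$. By (i), none of them contains the component of $\Ann H$ of degree $m\,\tau(c,d)$. As $k$ is infinite, this component has an element $u_c$ that lies outside all of them. Since $S$ is Cohen--Macaulay, $u_0,\dots,u_c$ is a regular sequence.
\end{proof}

The sequence in Proposition \ref{prop_ann}(ii) has only $n-1$ terms. An $n$-th term obtained in the same way would have degree $m\,\tau(n-1,d)$, which is too large for our purpose. The next lemma shows that it is not needed.

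\begin{lem}
\label{lem_curve}
Let $N$ be an $S$-module of finite length such that $\Tor^S_1(N,k)$ vanishes in degrees greater than $e$. Suppose that $N$ is annihilated by an $S$-regular sequence of $n-1$ forms of degrees $\delta_0,\dots,\delta_{n-2}$. Then
\[
\reg N\le e-1+\sum_{c=0}^{n-2}(\delta_c-1).
\]
\end{lem}

\begin{proof}
Let $B$ be the quotient of $S$ by the regular sequence, and put $\sigma=\sum_c(\delta_c-1)$. The ring $B$ is Cohen--Macaulay of dimension one. For a general linear form $z$ it is a finite free $k[z]$-module, with a homogeneous basis in degrees at most $\sigma$.

Let $G_1\to G_0\to N\to 0$ be a minimal free presentation over $S$, so that $G_1$ is generated in degrees at most $e$. Tensoring with $B$ gives a free presentation of $N$ over $k[z]$, with relations in degrees at most $e+\sigma$. Therefore
\[
\Tor_1^{k[z]}(N,k)\cong(0:_Nz)(-1)
\]
vanishes in degrees greater than $e+\sigma$. The top component of $N$ is contained in $0:_Nz$, so its degree is at most $e+\sigma-1$.
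\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_recursive}]
Put $r=R_m(n-1,d)-1$. This number is finite by Theorem \ref{thm_hilbert}, and $r\ge d-1$. Let $U\subseteq F$ be $d$-split, and put $M=F/U$ and $H=H^0_\mm(M)$.

For a general linear form $h$, the module $M/hM$ is the quotient of a free $S/(h)$-module of rank $m$ by a $d$-split submodule. By Lemma \ref{lem_basic}(ii),
\begin{equation}
\label{eq_sat}
\reg M/H\le \reg M/hM\le r.
\end{equation}
Consider the exact sequence
\[
\Tor_2^S(M/H,k)\to \Tor_1^S(H,k)\to \Tor_1^S(M,k).
\]
The left term vanishes in degrees greater than $r+2$, by \eqref{eq_sat}. The right term vanishes in degrees greater than $d$, and $d\le r+2$. So Lemma \ref{lem_curve} applies to $H$, with $e=r+2$ and the regular sequence of Proposition \ref{prop_ann}(ii). Since $n\ge 2$, we get
\[
\reg H\le r+1+\sum_{c=0}^{n-2}\bigl(m\,\tau(c,d)-1\bigr)\le r+m\sum_{c=0}^{n-2}\tau(c,d).
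\]
By \eqref{eq_sat} and Lemma \ref{lem_basic}(i), the same bound holds for $\reg M$. This is the first assertion. The second follows by induction on $n$, starting from $R_m(1,d)=d$.
\end{proof}

\section{Maximal regularity}
\label{sect_max}

Theorem \ref{thm_main_intro} is the case $m=1$ of the following statement.

\begin{thm}
\label{thm_main}
For all $n\ge 2$ and $d,m\ge 1$,
\[
m\,\tau(n-2,d)+d-1\le R_m(n,d)\le 10\,m\,\tau(n-2,d).
\]
Moreover, the ratio $R_m(n,d)/(m\,\tau(n-2,d))$ tends to $1$, uniformly in $m$, in each of the following cases:
\begin{enumerate}[\quad \rm (i)]
\item $d/n\to 0$ with $d\ge 2$;
\item $d/n\to\infty$ with $n\ge 4$.
\end{enumerate}
\end{thm}

The lower bound comes from a construction in which it is attained already by a first syzygy.

\begin{ex}
\label{ex_lower}
Let $c=n-2$, and write $S=k[x_1,\dots,x_c,y,z]$. Choose $0\le a\le d-1$ with $(d-a)D(c,a)=\tau(c,d)$, and put
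\[
b=d-a,\qquad t=mD(c,a),\qquad\text{so that}\quad tb=m\,\tau(c,d).
\]
Fix a basis of $E$. The space $k[x_1,\dots,x_c]_a\otimes E$ has a basis $q_1,\dots,q_t$ of monomials. Let $q_0=g\otimes e$, where $g$ is a product of $a$ general linear forms in $x_1,\dots,x_c$ and $e\in E$ is general. All coordinates of $q_0$ in the monomial basis are non-zero, because each is a non-zero polynomial in the choices made. After rescaling $q_1,\dots,q_t$, we may assume that
\[
q_0=q_1+\dots+q_t.
\]
Next choose $p_0,\dots,p_t\in k[y,z]$, each a product of $b$ linear forms. We require that no two of these $(t+1)b$ linear forms are proportional, and that none is proportional to $z$. The submodule
\[
U=(p_0q_0,\ p_1q_1,\ \dots,\ p_tq_t)\subseteq F
\]
is $d$-split.
\end{ex}

\begin{prop}
\label{prop_lower}
The module $U$ of Example \ref{ex_lower} has a minimal first syzygy of degree $m\,\tau(n-2,d)+d$. In particular,
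\[
\reg F/U\ge m\,\tau(n-2,d)+d-2.
\]
\end{prop}

\begin{proof}
Give $S$ a second grading, the $x$-degree, in which each $x_i$ has degree $1$ and $y,z$ have degree $0$. The generators $p_iq_i$ all have $x$-degree $a$. Their module of syzygies $Z$ is therefore bigraded, and it vanishes in $x$-degrees less than $a$.

A syzygy of $x$-degree $a$ is a tuple $(A_0,\dots,A_t)$ of elements of $k[y,z]$ with $\sum_iA_ip_iq_i=0$. This condition says that
\[
A_0p_0+A_ip_i=0\qquad\text{for } i=1,\dots,t.
\]
Since the $p_i$ are pairwise coprime, $A_0$ is a multiple of $P=p_1\cdots p_t$. Conversely, each multiple of $P$ occurs as $A_0$ in exactly one such syzygy. So the part of $Z$ of $x$-degree $a$ is a free $k[y,z]$-module of rank one, generated in total degree $tb+d$. As $Z$ vanishes in smaller $x$-degrees, this generator does not lie in $\mm Z$.

Since $tb>0$, the description also shows that the $p_iq_i$ are linearly independent. They all have degree $d\ge 1$, so they minimally generate $U$, and $U\subseteq\mm F$. Hence $\Tor_2^S(F/U,k)_{tb+d}\ne 0$.
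\end{proof}

To compare the upper bounds with $\tau(n-2,d)$ we need one numerical fact.

\begin{lem}
\label{lem_numerical}
Let $c,d\ge 2$ and $\rho=1+\frac{d-2}{2c}$. Then $\tau(j+1,d)\ge \rho\,\tau(j,d)$ for $1\le j<c$.
\end{lem}

\begin{proof}
For $j=1$ we have $\tau(1,d)=d$ and
\[
\tau(2,d)=\left\lfloor \frac{(d+1)^2}4\right\rfloor\ge d\left(1+\frac{d-2}{4}\right)\ge \rho d.
\]
Let $j\ge 2$, and choose $a$ with $(d-a)D(j,a)=\tau(j,d)$. Replacing $a$ by $a+1$ multiplies $(d-a)D(j,a)$ by
\[
\frac{(d-a-1)(a+j)}{(d-a)(a+1)},
\]
which is greater than $1$ if $a<d-d/j-1$. Hence $a\ge d-d/j-1\ge (d-2)/2$. It follows that
\[
\tau(j+1,d)\ge (d-a)D(j+1,a)=\Bigl(1+\frac aj\Bigr)\tau(j,d)\ge\rho\,\tau(j,d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The lower bound is Proposition \ref{prop_lower}. For the upper bound, put $c=n-2$ and $\tau=\tau(c,d)$, and note that $\tau\ge d$. If $c\le 1$, then $\tau=d$, and Theorem \ref{thm_recursive} gives $R_m(n,d)\le 4m\tau$. From now on let $c\ge 2$.

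Taking $a=d-1$ in the definition of $\tau$ shows that $\tau\ge\binom{c+d-2}{d-1}$. We also have
\[
\binom{c+d}{d-1}=\frac{(c+d)(c+d-1)}{c(c+1)}\binom{c+d-2}{d-1}.
\]
So Theorem \ref{thm_hilbert} yields
\begin{equation}
\label{eq_small}
\frac{R_m(n,d)}{m\tau}\le \frac{(c+d)(c+d-1)}{c(c+1)}+\frac{d-1}{\tau}.
\end{equation}
If $d\le 2c+1$, the first summand is less than $9$ and the second is less than $1$, as required. If $d\ge 2$, then $\tau\ge c$, so the right side of \eqref{eq_small} tends to $1$ as $d/n\to0$. This proves (i).

Now let $d\ge 2c+2$, so that the number $\rho$ of Lemma \ref{lem_numerical} is at least $2$. By that lemma,
\[
\tau(c-i,d)\le\rho^{-i}\tau\quad\text{for } 0\le i\le c-1,\qquad\text{and}\qquad d=\tau(0,d)=\tau(1,d)\le \rho^{1-c}\tau.
\]
Substituting these in Theorem \ref{thm_recursive}, and using $(c+2)2^{2-c}\le 4$, we obtain
\[
\frac{R_m(n,d)}{m\tau}\le \sum_{i=0}^{c-1}(i+1)\rho^{-i}+(c+2)\rho^{1-c}\le \Bigl(1-\frac1\rho\Bigr)^{-2}+\frac4\rho.
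\]
The right side is at most $6$, which completes the proof of the upper bound. It tends to $1$ as $d/n\to\infty$, because then $\rho\to\infty$. This proves (ii).
\end{proof}

We can now make the answer to Question \ref{quest_main} explicit.

\begin{cor}
\label{cor_asymptotics}
\begin{enumerate}[\quad \rm (i)]
\item For fixed $n\ge 4$ and $d\to\infty$,
\[
R(n,d)\sim \frac{(n-3)^{n-3}}{(n-2)^{n-2}\,(n-3)!}\;d^{\,n-2}.
\]
\item For fixed $d\ge 2$ and $n\to\infty$, one has $R(n,d)\sim n^{d-1}/(d-1)!$.
\item $R(n,n)$ lies between two positive constant multiples of $4^n/\sqrt n$.
\end{enumerate}
\end{cor}

\begin{proof}
For fixed $n\geq 4$, the quotient $\tau(n-2,d)/d^{n-2}$ tends to the maximum of the function $(1-s)s^{n-3}/(n-3)!$ on $[0,1]$. This maximum is attained at $s=(n-3)/(n-2)$, so (i) follows from Theorem \ref{thm_main}(ii). For $n\ge 3$, Proposition \ref{prop_lower} and Theorem \ref{thm_hilbert} give
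\[
\binom{n+d-4}{d-1}+d-1\le R(n,d)\le \binom{n+d-2}{d-1}+d-1,
\]
and this implies (ii) and (iii).
\end{proof}

For instance, $\tau(8,10)=2\binom{15}{8}=12870$. Together with Theorem \ref{thm_hilbert}, this gives $12879\le R(10,10)\le 48629$. Monomial ideals with the same parameters have regularity at most $91$.

\section{Ideal membership}
\label{sect_membership}

Let $N(n,d)$ be the least integer $N$ with the following property. Whenever each of $f_1,\dots,f_s\in k[x_1,\dots,x_n]$ is a product of at most $d$ polynomials of degree one, every non-zero $f\in(f_1,\dots,f_s)$ can be written as $\sum_ia_if_i$ with $\deg(a_if_i)\le\deg f+N$ for all $i$.

\begin{thm}
\label{thm_membership}
For all $n,d\ge 1$,
\[
\tau(n-1,d)\le N(n,d)\le R(n+1,d)\le 10\,\tau(n-1,d).
\]
\end{thm}

\begin{proof}
The last inequality is Theorem \ref{thm_main}. We prove the middle one first. Put $N=R(n+1,d)$, and in this proof let $S=k[x_0,\dots,x_n]$. Let $J\subseteq S$ be the ideal generated by the homogenizations of the $f_i$; it is $d$-split. Let $\widetilde f$ be the homogenization of $f$, and put $G=x_0^N\widetilde f$. It suffices to show that $G\in J$, since we can then set $x_0=1$ in a homogeneous representation of $G$.

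Suppose that $G\notin J$, and let $\pp$ be a minimal prime of $J:G$. It is homogeneous. It contains $x_0$, because some power of $x_0$ multiplies $\widetilde f$ into $J$. Put $W=\pp\cap S_1$, and let $J'\subseteq k[W]$ and $J_W=J'S$ be as in Remark \ref{rem_local}. The ideals $J$ and $J_W$ have the same localization at $\pp$. Hence $G\notin J_W$, and $\pp$ is a minimal prime of $J_W:G$. In particular, $\pp$ is associated to $S/J_W$.

The ring $S$ is a polynomial extension of $k[W]$. So every associated prime of $S/J_W$ is extended from a homogeneous prime of $k[W]$, and is contained in $(W)$. It follows that $\pp=(W)$, and that the elements outside $\pp$ are non-zerodivisors on $S/J_W$. The class of $G$ in $S/J_W$ is annihilated by a power of $\pp$ after localizing at $\pp$. It is therefore annihilated by a power of $(W)$ in $S/J_W$ itself.

Write $G=\sum_\beta G_\beta y^\beta$, where the $G_\beta\in k[W]$ are homogeneous and the $y_j$ are the complementary variables. The class of each $G_\beta$ lies in $H^0_{(W)}(k[W]/J')$. This module vanishes in degrees at least $N$, because
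\[
\reg k[W]/J'\le R(\dim W,d)-1\le N-1.
\]
On the other hand, $x_0\in W$, so each $G_\beta$ is divisible by $x_0^N$. Hence every $G_\beta$ lies in $J'$. Thus $G\in J_W$, a contradiction.

For the first inequality, take Example \ref{ex_lower} with $m=1$ in the $n+1$ variables $x_1,\dots,x_{n-1},y,z$. Then $U$ is an ideal and $tb=\tau(n-1,d)$. Let $f_i$ be the result of setting $z=1$ in $p_iq_i$. No $p_i$ is divisible by $z$, so $p_iq_i$ is the homogenization of $f_i$.

Put $P_1=p_2\cdots p_t$. The relation $q_1=q_0-q_2-\dots-q_t$ shows that $p_0P_1q_1\in U$, and we also have $p_1q_1\in U$. After setting $z=1$, the polynomials $p_0P_1$ and $p_1$ are coprime in $k[y]$. Hence $q_1\in(f_0,\dots,f_t)$.

Suppose that $q_1=\sum_i a_if_i$ with $\deg(a_if_i)\le \deg q_1+N'$ for all $i$. Homogenizing and taking the part of $x$-degree $a$, we get
\[
z^{N'}q_1=\sum_{i=0}^tA_ip_iq_i,
\]
where the $A_i\in k[y,z]$ are forms of degree $N'-b$. Comparing the coefficients of $q_1,\dots,q_t$ gives
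\[
z^{N'}=A_0p_0+A_1p_1,\qquad 0=A_0p_0+A_ip_i\quad\text{for } i\ge 2.
\]
The first equation shows that $A_0\ne 0$, since $p_1$ does not divide a power of $z$. The others show that $P_1$ divides $A_0$. Therefore $N'-b\ge (t-1)b$, that is, $N'\ge\tau(n-1,d)$.
\end{proof}

The hypothesis that every generator splits cannot be dropped. The doubly exponential ideals of \cite{MM,BS} show this when many generators are differences of two products. The following known example shows that a single such generator is enough to exceed the maximum.

\begin{ex}
The ideal $(x^d,\ y^d,\ xz^{d-1}-yw^{d-1})$ of $k[x,y,z,w]$ has regularity $d^2-1$ for $d\geq 2$, by a computation of Caviglia \cite{Ca}. By Corollary \ref{cor_asymptotics}(i), we have $R(4,d)\sim d^2/4$.
\end{ex}

\end{document}
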